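\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}
\usepackage[colorlinks,citecolor=olive]{hyperref}
\usepackage[noabbrev,nameinlink]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newenvironment{tbox}{\begin{tcolorbox}[breakable,arc=0pt,boxrule=1pt,colback=white]}{\end{tcolorbox}}
\newcommand{\algname}[1]{\underline{\textbf{\textsc{#1}}}\par\smallskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\net}{\operatorname{net}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\title{A Deterministic Almost-Linear Time Approximation Scheme\\for Multicommodity Flows over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

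\begin{abstract}
In the quickest multicommodity flow problem, we are given an $n$-vertex $m$-edge directed graph with capacities, transit times and costs, supplies and demands for $k$ commodities, and a budget.
We must ship everything as early as possible without exceeding the budget.
This is NP-hard already with two commodities, or with one commodity and a budget.

Fleischer and Skutella \cite{FS07} gave a $(1+\eps)$-approximation that solves a static flow problem on $\Theta(n/\eps^2)$ copies of the graph, and so takes $\Omega(mn)$ time however quickly static flows are solved.
We show that polylogarithmically many copies suffice for fixed $\eps$.
This leads to a \emph{deterministic} $(1+\eps)$-approximation in \emph{almost-linear} time $km^{1+o(1)}/\eps^{10}$ on polynomially bounded inputs.
Capacities hold exactly, and the budget and demands hold up to an inverse-polynomial additive error.
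If each commodity has one source or one sink, the demands are met exactly.

The algorithm also handles networks that change over time, once their capacities are slightly blurred.
\end{abstract}

\section{Introduction}

A static flow tells us how much to send along each edge, but not when to send it.
In evacuation, freight and traffic, timing is the main concern: a road admits only so many vehicles per minute, and it takes time to drive.
\emph{Flows over time}, introduced by Ford and Fulkerson \cite{FF58}, capture both effects (see \cite{Sku09} for a survey).

Each edge $e$ of a directed graph $G=(V,E)$ has a \emph{capacity} $u_e$, which limits the rate at which flow enters it, a \emph{transit time} $\tau_e$, and a \emph{cost} $c_e$ per unit of flow.
There are $k$ commodities, each with its own sources and sinks, and flow may wait at vertices.
The \emph{quickest multicommodity flow} problem asks for the least time in which all supplies can be moved to the demands at cost at most $C$.
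Minimum-cost flow over time and quickest transshipment are its one-commodity versions.

\subsection*{Prior Work}

We use the following terms, made formal in \Cref{sec:prelim}.

\begin{definition}
A \emph{$(T,C)$-solution} is a flow over time that respects the capacities, meets all demands by time $T$, and costs at most $C$.
A flow that leaves $\zeta$ units of supply unshipped has \emph{shortfall} $\zeta$.
\end{definition}

Ford and Fulkerson \cite{FF58} reduced the case of one source, one sink and no costs to a minimum-cost flow.
One commodity with many sources and sinks can still be handled exactly in polynomial time \cite{HT00,SST22}.
Adding costs \cite{KW04} or a second commodity \cite{HHS07} makes the problem NP-hard.

Fleischer and Skutella \cite{FS07} gave the approximation scheme that has been the standard tool since.
If a $(T,C)$-solution exists, they find a $((1+\eps)T,C)$-solution by solving a static flow problem in a \emph{condensed time-expanded network} with $\Theta(n/\eps^2)$ layers and $O(mn/\eps^2)$ arcs.
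Time condensation also underlies later schemes, such as those for flows without storage \cite{GS12} and for lossy flows \cite{CCG26}.
For capacities that change over time, the recent exact algorithm of \cite{CS26}, which needs uniform transit times, likewise builds a network with a factor $n$ in its number of layers.

Static flows have meanwhile become very fast.
Minimum-cost flow takes almost-linear time \cite{CKL22}, and now near-linear expected time \cite{NL26}.
Approximate $k$-commodity flow takes $km^{1+o(1)}/\eps$ time \cite{CGS25}.
None of this gets the scheme of \cite{FS07} below $mn$, which is the size of the network it writes down.
To our knowledge, no approximation scheme running in $o(mn)$ time was known, even for two commodities or for one commodity with costs.

The same factor $n$ was recently removed for a single path with a length and a cost.
Ashvinkumar \cite{Ash26} lets each edge advance a counter by a Poisson number of ticks, and shows that choosing the route adaptively cannot exploit this randomness.
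\Cref{lem:loss} below uses that principle, together with an exponential potential like the one in the derandomization of \cite{Ash26}.
The algorithm of \cite{Ash26} is a Dijkstra-type search and has no capacities to respect.

\subsection*{Our Results}

We remove the factor $n$ for flows over time.
Throughout, all input numbers and $k$, $1/T$, $1/\eps$, $1/\zeta$ are at most polynomial in $m$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $T,C,\eps,\zeta$, runs in $km^{1+o(1)}/\eps^{10}$ time.
It either correctly reports that no $(T,C)$-solution exists, or returns a flow over time that respects the capacities, ends by time $(1+\eps)T$, costs at most $C$, and has shortfall at most $\zeta$.

If every commodity has a single source or a single sink, it can instead return a $((1+\eps)T,C+\zeta)$-solution.
\end{theorem}

The output is explicit: the rate of each commodity on each edge is a sum of $O(\eps^{-4}\log^4 m)$ functions, each exponential or constant on an interval.
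A binary search on $T$ then approximates the optimal time within $1+\eps$, in the same running time.
In particular, for $k$ source--sink pairs without costs, we obtain a $(1+\eps)$-approximate quickest multicommodity flow that violates no constraint.

Our second result lets each edge $e$ be open only during a time window $I_e$, so that its capacity at time $\theta$ is $u_e(\theta)=u_e\cdot\mathbf 1[\theta\in I_e]$.
Parallel edges then model piecewise constant capacities, transit times and costs.
Edges at the terminals model release dates and deadlines.

\begin{theorem}\label{thm:windows}
For networks with windows, there is a deterministic algorithm running in $km^{1+o(1)}/\eps^{10}$ time that either correctly reports that no $(T,C)$-solution exists, or returns a flow over time that ends by time $(1+\eps)T$, costs at most $C$, and has shortfall at most $\zeta$.
The total rate on edge $e$ at time $\theta$ is at most $(1+\eps)\int u_e(\theta-y)\,\omega(y)\,dy$, where $\omega$ is one probability density on $[-\eps T,\eps T]$, common to all edges.
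\end{theorem}

Unlike \cite{FS07}, we incur the additive error $\zeta$.
We do not know how to remove the shortfall within this running time when a commodity has both several sources and several sinks.
We have not optimized the exponent of $\eps$.

\subsection*{Organization and Presentation}

We assume $\eps,\zeta\le 1/2$, and we count arithmetic operations, $\exp$ and $\ln$ on real numbers at unit cost.
The only substantial outside tool is a dynamic data structure for minimum-ratio cycles.
\begin{itemize}
\item \Cref{sec:prelim} fixes the model and states that data structure.
\item \Cref{sec:ideas} explains the approach informally.
\item \Cref{sec:alg} gives the algorithm, which solves a small linear program and turns its solution into a schedule.
\item \Cref{sec:analysis} proves both theorems, assuming a solver for the program.
\item \Cref{sec:solver} constructs the solver. A routine normalization is left to \Cref{app:normal}.
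\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Numbers and Functions.}
We write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$, and $f*g$ for convolution on $\mathbb R$.

\paragraph{Graphs.}
The input graph has \emph{vertices} and \emph{edges}; auxiliary networks have \emph{nodes} and \emph{arcs}.
We allow parallel edges, exclude loops, and assume $m\ge n$.
Capacities are positive integers, while transit times, costs and $C$ are non-negative integers.
Commodity $j$ has an integer vector $b_j$ on $V$ summing to zero, with supplies $b_j^+$ and demands $b_j^-$.
The total supply of all commodities is $d\ge1$.

\paragraph{Flows over Time.}
A flow over time with \emph{horizon} $T$ consists of bounded measurable rates $f_{j,e}:\mathbb R\to\mathbb R_{\ge0}$, where $f_{j,e}$ vanishes outside $[0,T-\tau_e]$.
Its cost is $\sum_{j,e}c_e\int f_{j,e}$.
It respects the capacities if $\sum_jf_{j,e}(\theta)\le u_e(\theta)$ for all $e$ and $\theta$.
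An edge without a window has $I_e=\mathbb R$.
The net outflow of $v$ up to time $\theta$ is
\[
\net_j(v,\theta)=\sum_{e\text{ leaving }v}\int_{-\infty}^{\theta}f_{j,e}-\sum_{e\text{ entering }v}\int_{-\infty}^{\theta-\tau_e}f_{j,e}.
\]
The flow \emph{routes} $b$ if $\net_j(v,\theta)\le b_j^+(v)$ at all times and $\net_j(v,T)=b_j(v)$.
It has shortfall $\zeta$ if it routes some $b'$ of total supply $d-\zeta$, with each $b'_j(v)$ between $0$ and $b_j(v)$.

\paragraph{Minimum-Ratio Cycles.}
A \emph{circulation} is a real vector on the arcs, of arbitrary signs, that is conserved at every node.
We use the fully dynamic minimum-ratio cycle data structure of \cite{CKL24}, with the flow kept in dynamic trees as in \cite{CKL22,CKL24}.

\begin{theorem}[\cite{CKL24}]\label{thm:ds}
There are $\kappa=M^{-o(1)}\le1$ and a deterministic data structure as follows.
It holds a vector $x$, lengths $\bar\sigma>0$ and gradients $\bar g$ on a graph of size $M$, and has parameters $\chi,\eta\in(0,1)$.
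All lengths, reciprocals of lengths, and absolute values of gradients are at most $\exp(\log^{O(1)}M)$.
Write $\|\Delta\|=\sum_a\bar\sigma_a|\Delta_a|$.
\begin{itemize}
\item \textsc{Read} returns $x_a$ for a given arc $a$, and \textsc{Update} sets the length and gradient of a given arc.
\item \textsc{Step} either certifies that $\bar g\cdot\Delta\ge-\chi\|\Delta\|$ for all circulations $\Delta$, or adds to $x$ a circulation $\Delta$ with $\bar g\cdot\Delta=-\kappa\chi\eta$ and $\|\Delta\|\le\eta$.
It then reports a set of arcs containing every $a$ for which $\bar\sigma_ax_a$ has moved by more than $\eta$ since $a$ was last updated or initialized.
\end{itemize}
If reported arcs are updated before the next \textsc{Step}, then initialization and $t$ calls to \textsc{Step} report $(M+t)M^{o(1)}$ arcs.
Any $t$ operations take $(M+t)M^{o(1)}$ time in total.
\end{theorem}

\section{Key Ideas and Motivation}\label{sec:ideas}

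The discussion in this section is informal, and nothing later depends on it.

\subsection*{The Rounding Dilemma}

Choose the unit of time so that $T=q$.
The scheme of \cite{FS07} is essentially the following.
\begin{tbox}
\begin{enumerate}
\item Make about $q$ copies of $V$, one per unit of time. Join consecutive copies of each vertex by a \emph{waiting arc}.
\item For every edge $e$ and layer $i$, add an arc that advances $\lceil\tau_e\rceil$ layers.
\item Find a static flow from the first layer to the last.
\end{enumerate}
\end{tbox}
A path may have $n-1$ edges and lose almost a full layer on each, which is why $q$ must exceed $n$.
Rounding \emph{down} fails in the opposite way: a long path of short edges now takes no time at all.

\subsection*{Paying for the Fractions by Waiting}

We round down, and collect the lost time elsewhere.
Let $\phi_e=\tau_e-\floor{\tau_e}$.
At every node of the layered network we require, roughly,
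\[
\text{flow on the waiting arc}\ \ge\ \sum_{e}\phi_e\cdot(\text{flow leaving along }e).
\]
A real flow whose rates change slowly satisfies this.
Of the flow that crosses $e$, about a $\phi_e$ fraction passes one more layer boundary than $\floor{\tau_e}$, and we book that boundary as a wait.

Conversely, follow a random particle of a static flow that obeys the rule, and call its real time minus its layer its \emph{lag}.
Moving adds $\phi_e$ to the lag, and waiting subtracts $1$.
So the lag has no upward drift, and its total variance is $O(q)$ however many edges the particle uses.
It therefore stays near $\sqrt q$, which is far below $\eps q$ once $q$ is polylogarithmic.

\subsection*{Two Remaining Obstacles}

First, flow reaches a node along exponentially many paths, each at a different time, and we need a short description of the mixture.
We send flow in exponentially decaying \emph{pulses}.
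By convexity, a mixture of such pulses arrives in time to feed one new pulse of the same shape.
One start time per node then describes the whole schedule.

Second, the waiting rule has variables on both sides, so it is neither a packing nor a covering constraint.
It must also hold at every node that carries noticeable flow, since a small average violation could strand an entire source.
However, we can afford a small \emph{relative} violation everywhere.
This slack lets us add the rule to an interior point method for minimum-cost flow.

\section{The Algorithm}\label{sec:alg}

We describe the algorithm for \Cref{thm:windows}, with $3\eps$ in place of $\eps$.
It is built around a linear program with two properties:
\begin{align*}
&\text{(Completeness) A $(T,C)$-solution gives a feasible point of the program.}\\
&\text{(Soundness) A nearly feasible point gives a flow as in \Cref{thm:windows}.}
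\end{align*}
We first delete edges with $\tau_e>T$ and, if $C=0$, edges of positive cost.

\paragraph{Parameters.}
Let $\lambda=A\ln m$ for a large constant $A$, and set
\[
\rho=\exp(-\lambda),\quad q=\lceil4\lambda^4/\eps^4\rceil,\quad w=\eps q,\quad s=\lambda/w,\quad h=q+\lceil w\rceil,\quad\gamma=h^{-1/2},\quad\Lambda=\lambda/\gamma.
\]
Since $h\le2q$, we have $\Lambda+2\le2\lambda\sqrt q$, and hence
\begin{equation}\label{eq:par}
s(\Lambda+2)\le\eps,\qquad\Lambda+2\le w,\qquad s\le\gamma\le\min(1/20,\ \eps^2/2).
\end{equation}
Change the unit of time so that $T=q$, rescaling transit times, windows and capacities accordingly.
Let $\phi_e=\tau_e-\floor{\tau_e}$.
A quantity is \emph{negligible} if it is $O(\rho(\lambda m)^{c})$ for a constant $c$ independent of $A$.
For $A$ large enough, the negligible quantities below are all less than $\zeta/2$.

The \emph{pulse} is the probability density
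\[
K(\theta)=\frac{s\exp(-s\theta)}{1-\rho}\cdot\mathbf 1[0\le\theta\le w].
\]

\paragraph{The Layered Program.}
The network $H$ has a node $(v,i)$ for each $v\in V$ and $0\le i\le h$.
For an edge $e$ from $v$ to $v'$, a \emph{movement arc} of cost $c_e$ leads from $(v,i)$ to $(v',i+\floor{\tau_e})$ whenever that node exists.
For $i<h$, a \emph{waiting arc} of cost $0$ leads from $(v,i)$ to $(v,i+1)$.
We write $x_j(e,i)$ and $x_j(v,i)$ for the flow of commodity $j$ on these arcs, and take it to be $0$ on missing arcs.
Let
\[
\bar u(e,i)=\int_{i-\phi_e}^{i+1-\phi_e}\big(u_e(\cdot)*K\big),\qquad\xi=\rho q\sum_eu_e.
\]
Each $\bar u(e,i)$ has a closed form, and $\xi$ is negligible.
The program is:
\begin{itemize}
\item[(P1)] Each $x_j$ is a flow in $H$ with supply $b_j^+(v)$ at $(v,0)$ and demand $b_j^-(v)$ at $(v,h)$, with values in $[0,\,d+\sum_eu_e]$. The total cost is at most $C$.
\item[(P2)] $\sum_jx_j(e,i)\le\bar u(e,i)$ for every movement arc.
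\item[(P3)] $\sum_{e\text{ leaving }v}\phi_e\,x_j(e,i)\le\exp(2s)\,(x_j(v,i)+\xi)$ for every $j$ and every node $(v,i)$.
\end{itemize}
This is a single flow problem on $k$ disjoint copies of $H$, with side constraints (P2) and (P3).
We solve it with the next lemma, proved in \Cref{sec:solver}.

\begin{lemma}\label{lem:solver}
Consider a network with capacities, node balances and non-negative costs, a budget $C$, and side constraints $\alpha_i(x)\le\beta_i(x)$.
Each $\alpha_i$ and $\beta_i$ is affine, with non-negative coefficients and constant term.
Let $M$ bound the numbers of nodes, arcs, constraints and non-zero coefficients.
Let $\delta,\zeta\in(0,1)$, and suppose that all input numbers, the reciprocals of the capacities, $1/\delta$ and $1/\zeta$ are at most $M^{O(1)}$.

In deterministic $M^{1+o(1)}/\delta^3$ time, we can either correctly report that no flow satisfies all these conditions, or find an $x$ within the capacities that costs at most $C+\zeta$, violates the balances by at most $\zeta$ in total, and has $\alpha_i(x)\le\exp(\delta)(\beta_i(x)+\zeta)$ for all $i$.
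\end{lemma}

\begin{tbox}
\algname{Static Stage}
\begin{enumerate}
\item Apply \Cref{lem:solver} to (P1)--(P3), with $\gamma$ for $\delta$ and $\rho$ for $\zeta$. If it reports infeasibility, so do we.
\item Wherever $\sum_jx_j(e,i)>\exp(\gamma)\bar u(e,i)$, reduce these variables until equality holds.
\item Cancel cycles in each $x_j$ until its support is acyclic, using dynamic trees \cite{ST83}.
\end{enumerate}
\end{tbox}

Step 2 removes at most $2\rho$ per arc.
Steps 2 and 3 only reduce flow on movement arcs, since no cycle contains a waiting arc.
Writing $\xi'=2(\xi+\rho)$ and using $s\le\gamma$, we thus end with:
\begin{itemize}
\item[(R1)] each $x_j$ is acyclic, the total violation of the balances is negligible, and the cost is at most $C+\rho$;
\item[(R2)] $\sum_jx_j(e,i)\le\exp(\gamma)\,\bar u(e,i)$;
\item[(R3)] $\sum_{e\text{ leaving }v}\phi_e\,x_j(e,i)\le\exp(3\gamma)\,x_j(v,i)+\xi'$.
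\end{itemize}

\paragraph{Scheduling.}
We treat each commodity separately, and drop the index $j$.
Add an \emph{entry arc} into $(v,0)$ with $x$-value $b^+(v)$, and an \emph{exit arc} out of $(v,h)$ with $x$-value $b^-(v)$.
For a node $z$, let $X_z$ be the larger of its inflow and outflow under $x$.
Movement arcs take their real transit time $\tau_e$, and all other arcs take no time.
The \emph{drift} $r_a$ is $\phi_e$ on a movement arc, $-1$ on a waiting arc, and $0$ on an exit arc.

The algorithm gives each arc $a$ an amount $y_a$ and a lag $\ell_a$.
A pulse on an arc into layer $i$ starts to arrive at time $i+\ell_a$.

\begin{tbox}
\algname{Scheduling Stage}
\begin{enumerate}
\item Give each entry arc $y_a=x_a$, $\ell_a=0$ and the rate $y_aK(\theta)$. All other arcs start with $y_a=0$.
\item \emph{Forward pass.} Visit the nodes $z=(v,i)$ in a topological order of the support of $x$. Let $Y_z=\sum_{a\text{ into }z}y_a$, and skip $z$ if $Y_z=0$.
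\begin{enumerate}
\item Set
\[
\ell_z=\max\Big(0,\ \frac1s\ln\sum_{a\text{ into }z}\frac{y_a}{Y_z}\exp(s\ell_a)\Big).
\]
\item If $\ell_z>\Lambda$, then $z$ is \emph{dead} and sends nothing.
\item Otherwise $z$ is \emph{live}. Each arc $a$ out of $z$ gets
\[
y_a=(1-\rho)\frac{Y_z}{X_z}\,x_a,\qquad\ell_a=\ell_z+r_a,\qquad\text{the rate }y_aK(\theta-i-\ell_z).
\]
\end{enumerate}
\item \emph{Backward pass.} Visit the nodes $z$ in reverse order. Find the first time at which the total arrivals at $z$ equal the total amount now leaving $z$. Truncate the incoming pulses so that nothing arrives later. (If nothing leaves $z$, delete them.)
\item Output, for each edge $e$, the sum of the rates on its movement arcs.
\end{enumerate}
\end{tbox}

By induction along the forward pass, $Y_z\le X_z$ and $y_a\le x_a$.

\section{Analysis}\label{sec:analysis}

\subsection*{Completeness}

We first smooth the given solution, as in \cite{FS07}, and then read off its amounts layer by layer.

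\begin{lemma}\label{lem:complete}
If a $(T,C)$-solution exists, then \textup{(P1)--(P3)} is feasible.
\end{lemma}
\begin{proof}
Let $f$ be the solution and put $\bar f_{j,e}=f_{j,e}*K$.
This is an average of delayed copies of $f$.
So it routes $b$ with horizon $q+w\le h$, has the same cost, and has total rate at most $u_e(\cdot)*K$ on $e$.
Let $\net_j$ refer to $\bar f$, and define
\begin{align*}
x_j(e,i)&=\int_{i-\phi_e}^{i+1-\phi_e}\bar f_{j,e},\\
x_j(v,i)&=b_j^+(v)-\net_j(v,i+1)+\sum_{e\text{ leaving }v}\int_{i+1-\phi_e}^{i+1}\bar f_{j,e}\qquad(i<h).
\end{align*}
Then (P2) is immediate.

The amount $x_j(e,i)$ is exactly what reaches the head of $e$ between times $i+\floor{\tau_e}$ and $i+\floor{\tau_e}+1$.
In particular it is zero unless $i+\floor{\tau_e}<h$.
It follows that $x_j(v,i)$ equals the supply at $(v,0)$, plus what movement arcs bring to $(v,0),\dots,(v,i)$, minus what they take away.
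Hence flow is conserved in the layers below $h$.
In layer $h$ no movement arc is used, and $x_j(v,h-1)=b_j^+(v)-b_j(v)=b_j^-(v)$.
The stocks $b_j^+(v)-\net_j(v,\theta)$ are non-negative and sum to at most $d$, so all values lie in the allowed range.
The cost is unchanged, which proves (P1).

For (P3), let $\theta\le\theta'\le\theta+2$. We claim that
\[
K(\theta')\ge\exp(-2s)K(\theta)-\rho.
\]
This is clear if $K(\theta)=0$ or if both points lie in $[0,w]$.
Otherwise $\theta\le w<\theta'$, and then $\exp(-2s)K(\theta)\le K(w)\le\rho$.
Since $\int f_{j,e}\le qu_e$, convolving gives
\[
\bar f_{j,e}(\theta')\ge\exp(-2s)\bar f_{j,e}(\theta)-\rho qu_e.
\]
Integrate over $\theta\in[i-\phi_e,\,i+1-\phi_e]$ and $\theta'\in[i+1-\phi_e,\,i+1]$, and sum over the edges leaving $v$.
As the stock at $v$ is non-negative, we obtain
\[
x_j(v,i)\ge\exp(-2s)\sum_{e\text{ leaving }v}\phi_e\,x_j(e,i)-\xi.
\]
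This is (P3) for $i<h$. For $i=h$ the left side of (P3) is zero.
\end{proof}

\subsection*{Soundness}

From now on we assume only (R1)--(R3).
We show in turn that the schedule is a flow over time, that it loses almost nothing, and that it fits the capacities and the horizon.

\begin{lemma}\label{lem:valid}
For each commodity, the output routes a vector $b'$ with each $b'(v)$ between $0$ and $b(v)$.
The total supply of $b'$ is the sum of $y_a$ over the exit arcs.
\end{lemma}
\begin{proof}
Let $D(\theta)=(1-\exp(-s\theta))^+$, and let $\mathcal K(\theta)=\int_{-\infty}^\theta K$.
Then $(1-\rho)\mathcal K\le D\le\mathcal K$.
After the forward pass, the amount that has reached a live node $z=(v,i)$ by time $i+\theta$ is
\begin{align*}
\sum_{a\text{ into }z}y_a\,\mathcal K(\theta-\ell_a)
&\ge\Big(\sum_{a\text{ into }z}y_a\big(1-\exp(s\ell_a-s\theta)\big)\Big)^+\\
&\ge Y_z\,D(\theta-\ell_z)\tag{definition of $\ell_z$}\\
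&\ge(1-\rho)\,Y_z\,\mathcal K(\theta-\ell_z).
\end{align*}
The last expression is at least the amount that has left $z$ by then.
Other nodes send nothing.
So at every node and time, departures are at most arrivals.

Consider the visit to $z$ in the backward pass.
Its outgoing pulses are final, and have only been truncated.
Cumulative arrivals are continuous and reach $Y_z$, so the cutoff time exists.
Before the cutoff, arrivals are unchanged.
After it, they equal the total amount that ever leaves $z$.
Thus departures are still at most arrivals at all times, and the two totals are now equal.

Sum this over $(v,0),\dots,(v,h)$.
Waiting arcs take no time, so their terms cancel.
We find that $\net(v,\theta)$ never exceeds the final amount on the entry arc of $v$, and that it ends at this amount minus the amount on the exit arc.
These amounts are at most $b^+(v)$ and $b^-(v)$.
Finally, the backward pass never truncates an exit arc.
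\end{proof}

\begin{lemma}\label{lem:loss}
The shortfall is negligible.
\end{lemma}
\begin{proof}
Fix a commodity.
By \Cref{lem:valid}, its shortfall is the sum over all nodes of $Y_z-\sum_{a\text{ out of }z}y_a$.
The support of $y$ is acyclic, and no node sends more than it receives.
So $Y_z\le d$ for every $z$, and at most $d$ units cross each boundary between layers.
In particular, the waiting arcs carry at most $hd$ in total.

A live node loses at most $\rho Y_z$ plus its violation of the balance under $x$.
By (R1), these losses have a negligible sum.
It remains to bound $\sum_{z\text{ dead}}Y_z$.

Give a node $z$ in layer $i$, and an arc $a$ whose head is in layer $i$, the weights
\[
W_z=Y_z\exp(\gamma\ell_z-6\gamma^2i),\qquad W_a=y_a\exp(\gamma\ell_a-6\gamma^2i).
\]
Exit arcs count as ending in layer $h$, and skipped nodes have weight zero.

\underline{Merging}:
Since $s\le\gamma$, Jensen's inequality gives $Y_z\exp(\gamma\ell_z)\le\sum_{a\text{ into }z}y_a\exp(\gamma\ell_a^+)$.
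Only a waiting arc can have $\ell_a<0$, and then $\exp(\gamma\ell_a^+)=1$. Therefore
\begin{equation}\label{eq:merge}
W_z\le\sum_{a\text{ into }z}W_a+(\text{the amount on the waiting arc into }z).
\end{equation}

\underline{Splitting}:
Let $z=(v,i)$ be live, and let an arc $a$ out of $z$ advance $i_a$ layers. Then
\[
\sum_{a\text{ out of }z}W_a\le\frac{W_z}{X_z}\sum_{a\text{ out of }z}x_a\exp(\gamma r_a-6\gamma^2i_a).
\]
The exponential factor is at most $1+\phi_e\gamma\exp(\gamma)$ on a movement arc, and is $1$ on an exit arc.
On the waiting arc, we use $1-\exp(-y)\ge y\exp(-y/2)$ and $\gamma\le1/20$ to get
\[
\exp(-\gamma-6\gamma^2)\le1-\gamma(1+6\gamma)\exp(-\gamma)\le1-\gamma\exp(4\gamma).
\]
By (R3), the last sum is thus at most
\[
X_z+\gamma\exp(\gamma)\big(\exp(3\gamma)\,x(v,i)+\xi'\big)-\gamma\exp(4\gamma)\,x(v,i)\le X_z+\xi'.
\]
Since $Y_z\le X_z$ and $\gamma\ell_z\le\gamma\Lambda=\lambda$, we conclude that
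\begin{equation}\label{eq:split}
\sum_{a\text{ out of }z}W_a\le W_z+\xi'\exp(\lambda).
\end{equation}

\underline{Summing}:
Add \eqref{eq:merge} over all nodes and \eqref{eq:split} over the live ones.
The entry arcs have total weight at most $d$, so
\[
\sum_{z\text{ dead}}W_z\le(h+1)d+n(h+1)\,\xi'\exp(\lambda).
\]
A dead node has $W_z\ge Y_z\exp(\lambda-6)$, because $\gamma^2h=1$. Hence
\[
\sum_{z\text{ dead}}Y_z\le\exp(6)\,(h+1)\,(\rho d+n\xi'),
\]
which is negligible, and stays so when summed over the commodities.
\end{proof}

\begin{lemma}\label{lem:cap}
The output has horizon at most $(1+3\eps)q$ and cost at most $C+\rho$.
Its total rate on $e$ is at most $(1+3\eps)\,(u_e(\cdot)*\omega)$, for a probability density $\omega$ on $[-3\eps q,3\eps q]$ that does not depend on $e$.
\end{lemma}
\begin{proof}
The cost bound follows from $y\le x$ and (R1).
A pulse on the movement arc of $e$ in layer $i$ is supported in $[i,\,i+\Lambda+w]$.
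As $i+\tau_e\le h+1$, it has fully arrived by time $h+1+\Lambda+w\le q+3w$, using \eqref{eq:par}.

For the rates, define
\[
\widehat K(y)=\frac{s\exp(-s(y-\Lambda-1))}{1-\rho}\cdot\mathbf 1[-1\le y\le\Lambda+w+1].
\]
If $0\le\ell\le\Lambda$ and $|\theta'-i|\le1$, then $K(\theta-i-\ell)\le\widehat K(\theta-\theta')$.
The intervals that define $\bar u(e,i)$ are within distance $1$ of $i$, and do not overlap for different $i$.
So by (R2), the total rate on $e$ at time $\theta$ is at most
\[
\exp(\gamma)\sum_i\bar u(e,i)\max_{0\le\ell\le\Lambda}K(\theta-i-\ell)\le\exp(\gamma)\,\big(u_e(\cdot)*K*\widehat K\big)(\theta).
\]
Take $\omega=K*\widehat K/\int\widehat K$, which is supported in $[-1,\,\Lambda+2w+1]\subseteq[-3w,3w]$.
By \eqref{eq:par},
\[
\exp(\gamma)\int\widehat K\le\frac{\exp(\gamma+s(\Lambda+2))}{1-\rho}\le1+3\eps.\qedhere
\]
\end{proof}

\subsection*{Putting Everything Together}

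\begin{proof}[Proof of \Cref{thm:windows}]\ \\
\underline{Correctness}:
Run the algorithm with $\eps/3$.
By \Cref{lem:complete}, a report of infeasibility is correct.
Otherwise \Cref{lem:valid,lem:loss,lem:cap} apply.
If $C=0$, every remaining edge is free.
If $C\ge1$, divide the flow by $1+\rho$, which brings the cost to at most $C$ and adds at most $\rho d$ to the shortfall.
\\
\underline{Time Complexity}:
The program has size $M=O(kmh)$ with $h=O(\eps^{-4}\log^4m)$.
\Cref{lem:solver} takes $M^{1+o(1)}h^{3/2}=km^{1+o(1)}/\eps^{10}$ time.
Cancelling cycles and the forward pass take $O(M\log M)$ time.
So does the backward pass.
Indeed, between consecutive endpoints of the incoming pulses, the cumulative arrivals at a node have the form $c_1-c_2\exp(-s\theta)$, so a sort and a scan find the cutoff.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Apply \Cref{thm:windows} with a shortfall $\zeta'\le\zeta$ chosen below.
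Without windows, the rates are at most $(1+\eps)u_e$.
Slow the flow down by the factor $a=1+2\eps$, replacing $f_{j,e}(\theta)$ with $f_{j,e}(\theta/a)/a$.
Departures by time $\theta$ equal the old departures by time $\theta/a$.
Arrivals by time $\theta$ are at least the old arrivals by time $\theta/a$, since $\tau_e/a\le\tau_e$.
So the new flow routes the same vector at the same cost.
Its horizon is $(1+O(\eps))T$ and its rates are at most $(1-\eps/2)u_e$.
This gives the first claim.

Now suppose that a commodity has a single sink.
Compute an in-tree of quickest paths to the sink, with distances $\dist(v)$.
If some source has $\dist(v)>T$, report infeasibility.
Otherwise let each source $v$ send its unshipped supply along the tree, without waiting, at a constant rate during $[T-\dist(v),\,T-\dist(v)+\eps T]$.
Each tree edge then receives one constant rate on one interval.
For a commodity with a single source, use an out-tree and send during $[0,\eps T]$.

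All of this extra flow arrives by time $(1+\eps)T$.
Its total rate on any edge is at most $\zeta'/(\eps T)$, and its cost is at most $\zeta'n\max_ec_e$.
An inverse-polynomial $\zeta'$ makes these at most $\eps/2\le\eps u_e/2$ and $\zeta$, respectively.
Rescaling $\eps$ by a constant finishes the proof.
\end{proof}

For the quickest flow problem, the optimal time $T^*$ is at least $1/\sum_eu_e$, since some source must emit a unit of flow.
If $T^*$ is finite, it is at most $d+n\max_e\tau_e$: decompose a cheapest uncapacitated static routing into paths, and feed each path evenly for $d$ time units.
The algorithm returns a flow for every $T\ge T^*$.
A binary search over the powers of $1+\eps$ therefore finds a successful $T\le(1+\eps)T^*$ in $O(\log m)$ runs.

\section{Solving the Layered Program}\label{sec:solver}

We now prove \Cref{lem:solver}.
The outline follows the $\ell_1$ interior point method of \cite{CKL22}, with its power barrier and its lazily updated lengths.
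The new ingredient is the penalty for the side constraints.
A violated constraint has a steep penalty, which makes its arcs long and would normally stall the method.
With the penalty below, the slack of a feasible point pays for that length.

\paragraph{Normal Form.}
Write $U_a$ for the capacities.
By \Cref{app:normal}, we may assume the following, after dividing $\delta$ by $O(\log M)$ and $\zeta$ by $O(M)$.
\begin{itemize}
\item[(N1)] Each constraint involves at most four arcs, and each $\beta_i$ involves at least one. Each arc occurs in at most one constraint, and on one side only.
\item[(N2)] The point $x^0=U/2$ meets the balances and has $\alpha_i(x^0)\le\beta_i(x^0)$.
\item[(N3)] If the instance is feasible, some flow $x^*$ meets the capacities and balances, costs at most $C$, and has $\alpha_i(x^*)\le\exp(-\delta)\beta_i(x^*)$.
\end{itemize}
Our goal is a flow that meets the capacities and balances, costs at most $C+\zeta$, and has $\alpha_i\le\exp(\delta)(\beta_i+\zeta)$.
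The \emph{group} of an arc consists of itself and the other arcs of its constraint.

\paragraph{Potential.}
Let $\mu_0=1+c\cdot x^0+\sum_i\beta_i(x^0)$ and $\Psi_{\max}=5\exp(9)M$.
Choose an integer $R=O(\log M)$ so that $2^R$ is at least $\mu_0\Psi_{\max}/\zeta$, every $U_a$, and every $2/U_a$.
Put $\nu=1/R$ and $\mu_r=2^{-r}\mu_0$.
Let $p=\lceil A'\ln M/\delta\rceil$, where the constant $A'$ is large enough that
\begin{equation}\label{eq:p}
p\ge\max(R,\,5/\delta),\qquad\frac{4C+1}{\zeta}\le\exp(\delta p),\qquad2p\exp\Big(-\frac{\delta(p-1)}2\Big)\sum_i\beta_i(U)\le\nu\mu_R.
\end{equation}
For $0<x<U$, let $t_i=\alpha_i/\beta_i$ and define
\[
F_i=\beta_it_i^{\,p},\qquad F=\sum_iF_i,\qquad B=\sum_a\big(x_a^{-\nu}+(U_a-x_a)^{-\nu}\big),
\]
\[
\mathcal E=c\cdot x+F-C,\qquad\Psi_\mu=\mathcal E/\mu+B.
\]
The partial derivatives of $F_i$ in $\alpha_i$ and $\beta_i$ are $pt_i^{p-1}$ and $-(p-1)t_i^{p}$.
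We call $x_a$ and $U_a-x_a$ the \emph{slacks} of $a$.
Every slack $y$ has $y^\nu\le2$, so $B\ge1$.
We use the gradients and lengths
\[
g=\nabla\Psi_\mu,\qquad\sigma_a=x_a^{-1-\nu}+(U_a-x_a)^{-1-\nu}+|\partial_aF|/\mu.
\]
Both $g_a$ and $\sigma_a$ depend only on the group of $a$.

Call $x$ \emph{done} if $c\cdot x\le C+\zeta$ and $F\le4C+1$.
A done point meets our goal, since by \eqref{eq:p}
\[
\alpha_i^p=F_i\,\beta_i^{p-1}\le\frac{4C+1}{\zeta}(\beta_i+\zeta)^p\le\exp(\delta p)(\beta_i+\zeta)^p.
\]
A point that is not done has $\mathcal E>\zeta$.

\paragraph{Potential Reduction.}
Set $\chi=1/(12p)$, $\eta=\kappa\chi/(20p)$ and $S=\lceil2\Psi_{\max}/(\kappa\chi\eta)\rceil$.

\begin{tbox}
\algname{Side-Constrained Flow}
\begin{enumerate}
\item $x\gets x^0$.
\item For phases $r=0,1,\dots,R$:
\begin{enumerate}
\item $\mu\gets\mu_r$. If $\Psi_\mu(x)>\Psi_{\max}$, report infeasibility.
\item Initialize \Cref{thm:ds} with $x$, $g(x)$ and $\sigma(x)$.
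\item Call \textsc{Step} until it gives a certificate or has been called $S$ times. Whenever an arc is reported, \textsc{Read} every arc of its group, and \textsc{Update} each to its current $g_a$ and $\sigma_a$.
\item If $x$ is done, return $x$.
\end{enumerate}
\item Report infeasibility.
\end{enumerate}
\end{tbox}

We first check that stale gradients are accurate enough.

\begin{lemma}\label{lem:step}
Each step keeps $0<x<U$ and lowers $\Psi_\mu$ by at least $\kappa\chi\eta/2$.
If a certificate is given, then every circulation $\Delta$ satisfies
\[
g(x)\cdot\Delta+\frac1{4p}\sum_a\sigma_a(x)|\Delta_a|\ge0.
\]
\end{lemma}
\begin{proof}
Let $\bar x_a$ be the value of $a$ at its last update.
Groups are updated together, so $\bar g=g(\bar x)$ and $\bar\sigma=\sigma(\bar x)$.
Every point $x$ on the segment of a step has $\bar\sigma_a|x_a-\bar x_a|\le2\eta$.
Each slack $y$ of $a$ at $\bar x$ has $\bar\sigma_a\ge1/(2y)$.
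So all slacks, and hence all $\alpha_i$ and $\beta_i$, are within a factor $1\pm4\eta$ of their values at $\bar x$.

It follows that $\partial_aF$ and the two barrier terms of $a$ each change by a factor within $\exp(\pm9p\eta)$.
As $p\eta\le1/240$, we get
\[
|g_a(x)-\bar g_a|\le10p\eta\,\bar\sigma_a=\frac{\kappa\chi}2\,\bar\sigma_a,\qquad\frac{\bar\sigma_a}2\le\sigma_a(x)\le2\bar\sigma_a.
\]
Along a step $\Delta$, the derivative of $\Psi_\mu$ is therefore at most $-\kappa\chi\eta+\kappa\chi\|\Delta\|/2\le-\kappa\chi\eta/2$.
After a certificate, $g(x)\cdot\Delta\ge-\frac32\chi\|\Delta\|\ge-3\chi\sum_a\sigma_a(x)|\Delta_a|$, and $3\chi=1/(4p)$.
\end{proof}

The next lemma is where the slack in (N3) is used.

\begin{lemma}\label{lem:witness}
Suppose that the instance is feasible, a phase ends with a certificate, and $x$ is not done.
Then $\mathcal E\le9\nu\mu B$.
\end{lemma}
\begin{proof}
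Apply \Cref{lem:step} to $\Delta=x^*-x$, multiply by $\mu$, and split the left side into three parts.
Stars denote values at $x^*$.

\underline{Cost}: This part is $c\cdot x^*-c\cdot x\le C-c\cdot x$.

\underline{Barrier}: Since $1/(4p)\le\nu$ and $y^*\ge0$, a slack $y$ contributes at most
\[
\mu\nu\,y^{-1-\nu}\big(|y^*-y|-(y^*-y)\big)\le2\mu\nu\,y^{-\nu}.
\]
The total is at most $2\nu\mu B$.

\underline{Constraints}: Fix a constraint and drop its index.
Using $t^{p-1}\alpha=t^p\beta=F_i$, its gradient term is
\[
pt^{p-1}(\alpha^*-\alpha)-(p-1)t^p(\beta^*-\beta)=pt^{p-1}\alpha^*-(p-1)t^p\beta^*-F_i.
\]
All coefficients are non-negative and $|x_a^*-x_a|\le x_a^*+x_a$.
So its length term is at most
\[
\frac1{4p}\Big(pt^{p-1}(\alpha^*+\alpha)+(p-1)t^p(\beta^*+\beta)\Big)\le\frac14t^{p-1}\alpha^*+\frac14t^p\beta^*+\frac{F_i}2.
\]
By (N3), the two terms sum to at most
\[
t^{p-1}\beta^*\Big(\big(p+\tfrac14\big)\exp(-\delta)-\big(p-\tfrac54\big)t\Big)-\frac{F_i}2.
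\]
If $t\ge\exp(-\delta/2)$, the large bracket is non-positive, because $p\ge5/\delta$.
Otherwise the first summand is at most $2p\exp(-\delta(p-1)/2)\,\beta^*$.
By \eqref{eq:p}, all constraints together contribute at most $\nu\mu-F/2$.

Adding the three parts and using $B\ge1$, we get
\[
\mathcal E':=c\cdot x+F/2-C\le3\nu\mu B.
\]
Since $x$ is not done, either $c\cdot x>C$ or $F>4C$.
In the first case $\mathcal E\le2\mathcal E'$.
In the second case $\mathcal E'\ge F/4$, so $\mathcal E=\mathcal E'+F/2\le3\mathcal E'$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:solver}]\ \\
\underline{Correctness}:
A returned point is done, so it suffices to show that a point is returned on every feasible instance.
By (N2) and the choice of $R$, initially $\mathcal E\le\mu_0$ and $B\le4M$, so $\Psi_{\mu_0}\le5M$.

Consider a phase that starts with $\Psi_\mu\le\Psi_{\max}$.
If it makes $S$ steps, it ends with $\Psi_\mu\le0$ by \Cref{lem:step}.
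Then $\mathcal E<0$ and $x$ is done.
So if it does not return, it ends with a certificate and with $\mathcal E>\zeta$.
In that case $B\le\Psi_\mu$, and \Cref{lem:witness} gives
\[
\Psi_{\mu/2}(x)=\Psi_\mu(x)+\mathcal E/\mu\le(1+9\nu)\,\Psi_\mu(x).
\]
By induction, each phase $r\le R$ starts with potential at most $5M(1+9/R)^r\le\Psi_{\max}$.
If phase $R$ did not return, we would have $\zeta<\mathcal E\le\mu_R\Psi_{\max}\le\zeta$, a contradiction.
\\
\underline{Range of the numbers}:
On any instance, each phase that is run starts with $B\le\Psi_{\max}$.
A step changes $B$ by at most $2\|\Delta\|\le1$, so $B\le M^{O(1)}$ throughout.
Hence every slack is at least $B^{-R}\ge\exp(-O(\log^2M))$.
Also $F\le C+\mu\Psi_{\max}$ and $|\partial_aF|\le pF/x_a$.
Lengths and gradients therefore stay in the range required by \Cref{thm:ds}.
\\
\underline{Time Complexity}:
There are $O(\log M)$ phases, each with at most $S=O(Mp^3/\kappa^2)$ steps.
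By (N1), each reported arc causes $O(1)$ further operations.
The total time is $M^{1+o(1)}/\delta^3$.
\end{proof}

\appendix
\section{Reduction to the Normal Form}\label{app:normal}

Let $L=\lceil\log_2(M+1)\rceil$, $\delta'=\delta/(4L+2)$ and $\zeta'=\zeta/(6M)$.
A \emph{new variable} means the flow around a new directed cycle of cost zero.

\paragraph{Splitting the Sums.}
Arrange the terms on each side of a constraint, including the constant, as the leaves of a binary tree of depth at most $L$.
Give each internal node a new variable $y$, with a polynomial capacity larger than any possible value of its partial sum.
If its children have values $y'$ and $y''$, impose $y'+y''\le y$ in the left tree and $y\le y'+y''$ in the right tree.
Finally, require the left root to be at most the right root.
Each of these \emph{small constraints} has at most three variables.
A feasible flow stays feasible when every $y$ is set to its partial sum.

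\paragraph{Copying Variables.}
Subdivide each arc into a path with one piece for each of its occurrences in a constraint, and at least one piece.
All pieces have the same capacity, and one of them keeps the cost.
Conservation forces the pieces to carry equal flow.

\paragraph{A Starting Point.}
Fill every arc to half its capacity.
Only original nodes can be out of balance.
Join each of them to a new root by an \emph{artificial} arc in each direction, and put flow at least $1$ on both so as to restore its balance.
The root is then balanced too.
Add to the right side of each small constraint its own artificial new variable, with value $1$ plus the current left side.
Give each artificial arc or variable a capacity of twice its value and a cost of $(C+1)/\zeta'$ per unit.
Lastly, multiply every left side by $\exp(-\delta')$.

Now (N1) and (N2) hold.
So does (N3) with $\delta'$, by setting the artificial flows to zero.
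The size is $O(M)$, and all numbers remain polynomially bounded.

\paragraph{Translating Back.}
Suppose that we meet the goal of \Cref{sec:solver} with $\delta'$ and $\zeta'$.
The cost is at most $C+1$, so the artificial flows sum to at most $\zeta'$.
Deleting them violates the original balances by at most $\zeta'$ in total.
Each small constraint $\alpha\le\beta$, in its form before the last step, then holds as $\alpha\le\exp(2\delta')(\beta+2\zeta')$.
An original constraint was split into at most $2M+1$ small ones, nested to depth at most $2L+1$.
Chaining them gives
\[
\alpha_i\le\exp\big(2\delta'(2L+1)\big)\big(\beta_i+2\zeta'(2M+1)\big)\le\exp(\delta)(\beta_i+\zeta),
\]
as \Cref{lem:solver} requires.

\end{document}
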